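\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Lie}{\mathcal L}

\begin{document}

\title[Well-posedness of averaged hydrodynamics]
{A Short Proof of Well-Posedness for Incompressible Averaged
Lagrangian Hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\tableofcontents

\section{Introduction}

The second-grade fluid of Rivlin and Ericksen and the averaged Euler model
of Holm, Marsden, and Ratiu \cite{HMR} are governed by the same equations.
On a compact oriented $C^\infty$ Riemannian $n$-manifold $(M,g)$ with
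$C^\infty$ boundary, possibly empty, the no-slip problem reads
\begin{equation}\label{pde}
\begin{array}{c}
\partial_t(1-\alpha^2\triangle_r)u-\nu\triangle_r u
+\nabla_u(1-\alpha^2\triangle_r)u-\alpha^2(\nabla u)^t\cdot\triangle_r u
=-\operatorname{grad}p,\\[2pt]
\dv u=0,\qquad u=0\text{ on }\partial M,\qquad u(0)=u_0,
\end{array}
\end{equation}
where $\alpha>0$, $\nu\ge0$, and
$\triangle_r=-(d\delta+\delta d)+2\operatorname{Ric}$.

Viscous solutions in Euclidean domains were constructed in \cite{CO},
\cite{GGS}, and \cite{CG}. Shkoller \cite[Theorem 2]{S} proved that
\eqref{pde} is well-posed in $H^s$ for $s>(n/2)+1$, on a time interval
independent of $\nu$, and that the inviscid motion is a geodesic which
depends smoothly on time and on $u_0$. His proof, like those in \cite{MRS},
\cite{S2}, and \cite{GR}, shows that a second-order equation for the flow
map loses no derivatives. For this one commutes $\triangle_r$ with
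$\nabla_u$, keeps track of the curvature terms, recovers a derivative in the
pressure, and proves that the Stokes projector is a smooth bundle map. In
\cite{S} the last step uses Hodge theory and exact sequences of Hilbert
bundles.

In this paper we shall prove the same theorem without any of these steps.
The momentum $(1-\alpha^2\triangle_r)u$, pulled back as a $1$-form by the
flow $\eta$, obeys an equation with no transport term. It lies in $H^{s-2}$,
where multiplication by $T\eta\in H^{s-1}$ is bounded, so there is no lost
derivative to recover. The velocity is found from the momentum by solving
the pulled-back Stokes system. Near $\eta=e$ that system is a small
perturbation of the usual one, and a Neumann series inverts it. What remains
is a first-order ordinary differential equation on an open subset of a
Hilbert space.

Several of these ideas are old. The law for the pulled-back momentum is
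Weber's formula (see \cite{C}). The use of such a law to obtain a
first-order equation for $\eta$ is due to Ebin \cite{E}, and it is applied
to the planar inviscid model in \cite{OS}. The argument closest to ours is
in Kolev's survey \cite[\S3.2]{K}, which treats the EPDiff equation on
$\mathbb T^n$ and $\mathbb R^n$, with no boundary, pressure, or viscosity.
That conjugated differential operators depend smoothly on $\eta$ goes back
to Ebin and Marsden \cite{EM}; see \cite[\S28.4]{VSD} for a recent
operator-norm treatment of the $L^2$ metric. The splitting of \eqref{pde}
into a damped transport equation and a Stokes problem is familiar from
\cite{GGS} and \cite{PR}, and uniqueness by an $H^1$ energy estimate is
also standard. Our contribution is to combine these ideas so that pressure,
boundary condition, and curvature all enter through a single linear
isomorphism.

\medskip
\noindent{\bf Further Notation.}
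We may assume that $M$ is connected and that $n\ge2$.\footnote{The
components of $M$ can be treated separately. If $n=1$, every admissible
field is parallel and is a steady solution.} We fix a real number
$s>(n/2)+1$, so that $s>2$. We write $|\cdot|_r$ for the $H^r$ norm,
$(\cdot,\cdot)$ for the $L^2$ pairing, $\mu$ for the volume form, $\Lie$ for
the Lie derivative, and $[u,w]=\nabla_uw-\nabla_wu$. Let $H^r_*$ be the
space of $H^r$ functions with mean zero, and for $r\ge1$ set
$$\V^r=H^r(TM)\cap H^1_0(TM),\qquad \V^r_\mu=\{u\in\V^r\mid \dv u=0\}.$$
The $H^s$ diffeomorphisms of $M$ which fix $\partial M$ pointwise form the
group $\D^s_D$, with identity $e$, and $\D^s_{\mu,D}$ is its
volume-preserving subgroup. Constants $C$ depend only on $(M,g)$, $s$, and
$\alpha$.

\section{Main Results}

We give $\D^s_{\mu,D}$ the right invariant metric whose value at $e$ is
$$\langle u,w\rangle_e=(u,w)+\frac{\alpha^2}{2}(\Lie_ug,\Lie_wg).$$
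A {\it geodesic} is a $C^2$ curve which is critical for
$\frac12\int\langle\dot\eta,\dot\eta\rangle\,dt$ under $C^2$ variations with
fixed endpoints. The following contains Theorem 2 of \cite{S}.

\begin{thm}\label{main}
There is a constant $c>0$, depending only on $(M,g)$, $s$, and $\alpha$, with
the following property. Let $R>0$, $T=c/R$, and $\nu\ge0$. Set $I=[-T,T]$ if
$\nu=0$ and $I=[0,T]$ if $\nu>0$. Let $u_0\in\V^s_\mu$ with $|u_0|_s<R$.
\begin{itemize}
\item[(a)] Problem \eqref{pde} has a unique solution
$$u\in C^0(I,\V^s_\mu)\cap C^1(I,\V^{s-1}_\mu),$$
and $u$ depends continuously on $u_0$ in this space.
\item[(b)] The flow of $u$, defined by $\dot\eta=u\circ\eta$ and $\eta(0)=e$,
lies in $\D^s_{\mu,D}$, and the map
$(t,u_0)\mapsto\dot\eta(t)\in T\D^s_{\mu,D}$ is $C^\infty$.
\item[(c)] If $\nu=0$, then $\eta$ is the unique geodesic with $\eta(0)=e$
and $\dot\eta(0)=u_0$.
\end{itemize}
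On $[0,T]$, the continuity in {\rm(a)} and the smoothness in {\rm(b)} hold
jointly with the parameter $\nu\in[0,\infty)$.
\end{thm}

Note that one $T$ serves for all $\nu\ge0$, however large. The last
assertion of the theorem includes the regular limit of zero viscosity.

\begin{cor}
As $\nu\to0$, we have $u^\nu\to u^0$ in $\V^s_\mu$ and
$\dot\eta^\nu\to\dot\eta^0$ in $T\D^s_{\mu,D}$, uniformly on $[0,T]$.
\end{cor}

The other two theorems of \cite{S}, on the free-slip and mixed groups and on
curvature, are neither used nor reproved here.

\section{Review of Sobolev maps and the Stokes problem}

We shall use three standard facts; see \cite{BH} for the first, and
\cite{EM} and \cite{IKT} for the others. Appendix B of \cite{IKT} covers
non-integer $s$. Sobolev spaces on $M$ are defined by restriction from the
double $\tilde M$, to which we extend $g$ smoothly.
\begin{itemize}
\item[(F1)] Multiplication $H^a\times H^b\to H^{k}$ is bounded if
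$0\le k\le\min(a,b)$ and $a+b-k>n/2$.
\item[(F2)] If $r>n/2$ and $F$ is smooth, then $f\mapsto F(\cdot,f(\cdot))$
is a $C^\infty$ map from $H^r$ to $H^r$.
\item[(F3)] $\D^s_D$ is a topological group with smooth right translations,
and composition $H^r\times\D^s_D\to H^r$ is continuous for $0\le r\le s$.
A chart at $e$ is given by
$$\xi\mapsto\eta_\xi,\qquad \eta_\xi(x)=\exp_x\xi(x),$$
for $\xi$ near $0$ in $\V^s$, where $\exp$ is the exponential map of
$\tilde M$.
\end{itemize}

Let $\Def u=\frac12\Lie_ug$, and define an operator from vector fields to
$1$-forms by
$$Au=(u+2\alpha^2\Def^*\Def u)^\flat
=\bigl((1-\alpha^2\triangle_r-\alpha^2\operatorname{grad}\dv)u\bigr)^\flat.$$
Then $(Au,w)=\langle u,w\rangle_e$ for $u,w\in\V^1$, and by Korn's
inequality $\langle u,u\rangle_e^{1/2}$ is equivalent to $|u|_1$. The only
elliptic theory we need is the classical solvability of the Stokes problem
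with smooth coefficients.

\begin{prop}\label{stokes}
For every real $r\ge2$, the map $(u,q)\mapsto(Au+dq,\dv u)$ is an isomorphism
from $\V^r\times H^{r-1}_*$ onto $H^{r-2}(T^*M)\times H^{r-1}_*$.
\end{prop}

Indeed, the Lax--Milgram theorem and the surjectivity of
$\dv:\V^1\to H^0_*$ give a unique weak solution. In the unknowns $u$ and
$q-\alpha^2\dv u$, the principal part is that of the ordinary Stokes system.
Its regularity theory (\cite{ADN}; see also
\cite[Chapter 17, Appendix A]{T}) gives the result for integer $r$, and
interpolation gives the rest.

\section{The Stokes operator in material coordinates}

For small $\xi\in\V^s$ and any $v\in\V^s$, write $\eta=\eta_\xi$ and let
\begin{equation}\label{uv}
u=\Bigl(\frac{d}{d\epsilon}\Big|_{\epsilon=0}\eta_{\xi+\epsilon v}\Bigr)
\circ\eta^{-1}\in\V^s
\end{equation}
be the Eulerian velocity which $v$ represents in the chart. Define
$$A_\xi v=\eta^*(Au),\qquad G_\xi v=\eta^*(u^\flat),\qquad
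J(\xi)\mu=\eta^*\mu .$$

\begin{lemma}\label{smooth}
Near $\xi=0$, the following maps are $C^\infty$:
$$\xi\mapsto J(\xi)\in H^{s-1},\qquad
\xi\mapsto G_\xi\in L(H^{s-2},H^{s-2}),\qquad
\xi\mapsto A_\xi\in L(\V^s,H^{s-2}).$$
\end{lemma}

\begin{proof}
Cover $M$ by finitely many balls and half-balls, each with closure inside a
coordinate chart of $\tilde M$. For small $\xi$, the map $\eta$ sends each
of them into the same chart. There $\eta(x)=\Phi(x,\xi(x))$ with $\Phi$
smooth, and
$$u\circ\eta=b\,v,\qquad b=\partial_2\Phi(x,\xi(x)).$$
By (F2), $b\in H^s$ depends smoothly on $\xi$. So do $D\eta$,
$(D\eta)^{-1}$, and $J(\xi)$ as elements of $H^{s-1}$, since they are smooth
functions of $(x,\xi,D\xi)$. As
$G_\xi v=(D\eta)^t(g\circ\eta)\,b\,v$, the claim for $G_\xi$ follows from
(F1).

For $f\in H^1$, the chain rule gives
$$(\partial_if)\circ\eta=Z_i(f\circ\eta),\qquad
Z_i=\sum_j\bigl((D\eta)^{-1}\bigr)^j_i\,\partial_j .$$
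By (F1), $Z_i$ depends smoothly on $\xi$ both in $L(H^s,H^{s-1})$ and in
$L(H^{s-1},H^{s-2})$. If $A=\sum_{|\beta|\le2}a_\beta\partial^\beta$ in the
chart, then
$$A_\xi v=(D\eta)^t\sum_{|\beta|\le2}(a_\beta\circ\eta)\,Z^\beta(b\,v).$$
Each term is a composition of bounded operators which depend smoothly on
$\xi$.
\end{proof}

Since $\int_MJ(\xi)\mu$ is the volume of $M$, the function $J-1$ takes values
in $H^{s-1}_*$. Moreover $DJ(0)=\dv$, which is onto by Proposition
\ref{stokes}. Thus $J$ is a submersion at $0$. By right translation we
recover the fact \cite{EM} that $\D^s_{\mu,D}$ is a smooth submanifold of
$\D^s_D$ with $T_e\D^s_{\mu,D}=\V^s_\mu$.

Now consider the operator
$$S_\xi:\V^s\times H^{s-1}_*\to H^{s-2}(T^*M)\times H^{s-1}_*,\qquad
S_\xi(v,q)=\bigl(A_\xi v+dq,\ DJ(\xi)v\bigr).$$
It is smooth in $\xi$ by Lemma \ref{smooth}, and $S_0$ is the isomorphism of
Proposition \ref{stokes}. Hence there is a ball
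$\U=\{\xi\in\V^s\mid|\xi|_s<2\rho\}$ on which $S_\xi^{-1}$ exists and is
smooth in $\xi$. We take $\rho$ so small that $S_\xi^{-1}$, $G_\xi$, and the
matrices $b^{-1}$ are uniformly bounded on $\U$. Define $K_\xi$ and $Q_\xi$
by
\begin{equation}\label{K}
(K_\xi\pi,Q_\xi\pi)=S_\xi^{-1}(\pi,0),\qquad \pi\in H^{s-2}(T^*M).
\end{equation}

\section{The momentum equation and geodesics}

Set $m=Au$ and $\kappa=\nu/\alpha^2$. For divergence-free $u$ we have
$-\nu(\triangle_ru)^\flat=\kappa(m-u^\flat)$. Also
$\Lie_um=\nabla_um+(\nabla u)^t\cdot m$, and $(\nabla u)^t\cdot u$ is a
gradient which we absorb into the pressure. So \eqref{pde} becomes
\begin{equation}\label{mom}
\partial_tm+\Lie_um+\kappa(m-u^\flat)=-dp .
\end{equation}
For $u$ in the class of Theorem \ref{main}(a), the left side is in $H^{-1}$
at each time, so that $p(t)\in L^2$. Since $\dv u=0$, equation \eqref{mom}
then means that
\begin{equation}\label{weak}
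\langle\partial_tu,w\rangle_e-(m,[u,w])+\kappa(m-u^\flat,w)=(p,\dv w)
\qquad\text{for all }w\in\V^1 .
\end{equation}
In particular,
\begin{equation}\label{W}
\langle\partial_tu,w\rangle_e+\kappa(Au-u^\flat,w)=(Au,[u,w])
\qquad\text{for all }w\in\V^s_\mu .
\end{equation}

\begin{lemma}\label{energy}
Let $u,u'\in C^0(I,\V^s_\mu)\cap C^1(I,\V^{s-1}_\mu)$ satisfy \eqref{W}.
Then $\langle u,u\rangle_e$ is nonincreasing, and if $u(0)=u'(0)$, then
$u=u'$.
\end{lemma}

\begin{proof}
Let $z=u-u'$ and $k=\Lie_zg$. Subtract the two equations and take $w=z$.
Since $[u',z]=[u,z]$, and this bracket lies in $\V^1$, we obtain
\begin{equation}\label{en}
\frac12\frac{d}{dt}\langle z,z\rangle_e+\frac\nu2|k|_0^2
=\langle z,[u,z]\rangle_e .
\end{equation}
The choice $u'=0$ gives the first claim. For the second, we use the identity
$\Lie_{[u,z]}g=\Lie_uk-\Lie_z\Lie_ug$, which holds in $L^2$ by density, to
write
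$$\langle z,[u,z]\rangle_e=(z,[u,z])+\frac{\alpha^2}{2}(k,\Lie_uk)
-\frac{\alpha^2}{2}(k,\Lie_z\Lie_ug).$$
We have $(k,\nabla_uk)=0$, because $k\in H^1$ and $u\in\V^s_\mu$. So the
first two terms are bounded by $C\|u\|_{C^1}|z|_1^2$. In the third,
$$|\Lie_z\Lie_ug|\le C\bigl(|z|\,|\nabla^2u|+|\nabla z|\,|\nabla u|\bigr)$$
pointwise, and $H^1\cdot H^{s-2}\subset L^2$ by (F1). Therefore
$|\langle z,[u,z]\rangle_e|\le C|u|_s\langle z,z\rangle_e$. Gronwall's
inequality applied to \eqref{en} gives $z=0$, in both time directions if
$\nu=0$.
\end{proof}

\begin{lemma}\label{time}
Let $Y(\tau)$ be a $C^1$ curve in $T\D^s_D$ over $\eta(\tau)$, and set
$y=Y\circ\eta^{-1}$ and $w=\partial_\tau\eta\circ\eta^{-1}$. Then $y$ is
continuous in $\V^s$ and $C^1$ in $\V^{s-1}$, with
\begin{equation}\label{dy}
\partial_\tau y=\frac{\nabla Y}{d\tau}\circ\eta^{-1}-\nabla_wy .
\end{equation}
\end{lemma}

\begin{proof}
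Since $H^s\subset C^1$, the maps $\eta$, $\eta^{-1}$, $Y$, and $y$ are $C^1$
in $(\tau,x)$. Differentiating $Y=y\circ\eta$ gives \eqref{dy} pointwise. By
(F1) and (F3), $y$ is continuous in $H^s$ and the right side of \eqref{dy}
is continuous in $H^{s-1}$. Now integrate in $\tau$.
\end{proof}

The next lemma is the usual Euler--Poincar\'e computation.

\begin{lemma}\label{geo}
A $C^2$ curve $\eta$ in $\D^s_{\mu,D}$ is a geodesic if and only if
$u=\dot\eta\circ\eta^{-1}$ satisfies \eqref{W} with $\kappa=0$.
\end{lemma}

\begin{proof}
For a variation $\eta^\epsilon$, let
$w=\partial_\epsilon\eta\circ\eta^{-1}$. Lemma \ref{time}, applied in
$\epsilon$ and in $t$, gives $\partial_\epsilon u=\partial_tw+[u,w]$ in
$\V^1$. The first variation is therefore
$$\int\langle u,\partial_tw+[u,w]\rangle_e\,dt
=\int\bigl\{(Au,[u,w])-\langle\partial_tu,w\rangle_e\bigr\}\,dt,$$
which vanishes if \eqref{W} holds.

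Conversely, let $w_0\in\V^s_\mu$ be smooth, with flow $\psi_\tau$, and let
$\phi(t)$ be a test function. By (F2),
$\eta^\epsilon(t)=\psi_{\epsilon\phi(t)}\circ\eta(t)$ is an admissible
variation, and it has $w=\phi\,w_0$. So a geodesic satisfies \eqref{W} for
all smooth $w_0$. These are dense in $\V^s_\mu$: given $w\in\V^s_\mu$,
approximate $Aw$ in $H^{s-2}$ by smooth forms and apply Proposition
\ref{stokes}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent{\bf Step 1. An ordinary differential equation.}

\medskip\noindent
On the open set $\U\times H^{s-2}(T^*M)$, consider the system
\begin{equation}\label{ode}
\dot\xi=K_\xi\pi,\qquad \dot\pi=\kappa\,(G_\xi K_\xi\pi-\pi),\qquad
\xi(0)=0,\quad\pi(0)=Au_0 .
\end{equation}
The right side is $C^\infty$ in $(\xi,\pi,\kappa)$. By the basic theorem on
differential equations in Banach spaces \cite[Chapter IV]{La}, there is a
unique maximal solution, and it is a $C^\infty$ function of
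$(t,u_0,\kappa)$ on its open domain of definition.

Set $\eta=\eta_\xi$, $v=\dot\xi$, and $q=Q_\xi\pi$. The field in \eqref{uv}
is then $u=\dot\eta\circ\eta^{-1}$. With $m=Au$, definition \eqref{K} says
that
\begin{equation}\label{weber}
\eta^*m+dq=\pi,\qquad \frac{d}{dt}J(\xi)=0 .
\end{equation}
The second equation shows that $\eta(t)\in\D^s_{\mu,D}$. By Lemma
\ref{time}, $u$ is continuous in $\V^s_\mu$ and $C^1$ in $\V^{s-1}_\mu$.
Finally $u(0)=u_0$, because $S_0(u_0,0)=(Au_0,0)$.

\medskip
\noindent{\bf Step 2. The field $u$ solves \eqref{pde}.}

\medskip\noindent
Let $p=(\dot q+\kappa q)\circ\eta^{-1}\in H^{s-1}$. From \eqref{ode} and
\eqref{weber},
$$\frac{d}{dt}\eta^*m=\kappa(\eta^*u^\flat-\eta^*m-dq)-d\dot q
=-\eta^*\bigl(\kappa(m-u^\flat)+dp\bigr)\quad\text{in }H^{s-2}.$$
Let $w$ be a smooth vector field supported in the interior of $M$. Then
$\eta^*w=(T\eta)^{-1}(w\circ\eta)$ is a $C^1$ curve of continuous vector
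fields, with derivative $\eta^*[u,w]$. Since $\eta$ preserves $\mu$, it
preserves the pairing of $1$-forms with vector fields. Hence
$$\langle\partial_tu,w\rangle_e=\frac{d}{dt}(\eta^*m,\eta^*w)
=-\bigl(\kappa(m-u^\flat)+dp,\,w\bigr)+(m,[u,w]).$$
Such $w$ are dense in $\V^1$, so \eqref{weak} holds.

\medskip
\noindent{\bf Step 3. The time of existence.}

\medskip\noindent
Let $[0,t_*)$ be the forward interval of existence. On it, the bounds on
$\U$ and Lemma \ref{energy} give
$$|v|_s\le C|\pi|_{s-2},\qquad |v|_0\le C|u|_0\le C|u_0|_1 .$$
We combine these with the interpolation inequality
$|v|_{s-2}\le\epsilon|v|_s+C_\epsilon|v|_0$, for a small fixed $\epsilon$,
to get
$$|G_\xi v|_{s-2}\le C|v|_{s-2}\le\tfrac12|\pi|_{s-2}+C|u_0|_1 .$$
The second equation of \eqref{ode} integrates to
$$\pi(t)=e^{-\kappa t}Au_0
+\int_0^t\kappa e^{-\kappa(t-\tau)}\,(G_\xi v)(\tau)\,d\tau ,$$
and the kernel has integral at most $1$ for every $\kappa\ge0$. Thus
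$N(t)=\sup_{[0,t]}|\pi|_{s-2}$ satisfies $N\le C|u_0|_s+\frac12N$. It
follows that
$$|\pi|_{s-2}+|\dot\xi|_s\le C_*|u_0|_s\quad\text{on }[0,t_*),$$
with $C_*$ independent of $\kappa$.

Set $c=\rho/C_*$ and $T=c/R$. If $t_*\le T$, then $|\xi|_s\le\rho$ and
$(\dot\xi,\dot\pi)$ is bounded on $[0,t_*)$. So $(\xi,\pi)$ has a limit in
$\U\times H^{s-2}$ as $t\to t_*$, which contradicts maximality. Hence
$t_*>T$. When $\kappa=0$, the form $\pi$ is constant, and the same argument
applies to negative times.

\medskip
\noindent{\bf Step 4. Dependence on the data and uniqueness.}

\medskip\noindent
The pair $(\xi,\dot\xi)$ is the expression of $\dot\eta$ in our chart, and it
is $C^\infty$ in $(t,u_0,\nu)$. Since $\dot\eta$ lies in the submanifold
$T\D^s_{\mu,D}$, this proves (b). By (F1), (F3), and \eqref{dy}, both
$u\in\V^s_\mu$ and $\partial_tu\in\V^{s-1}_\mu$ are jointly continuous in
$(t,u_0,\nu)$. The time interval is compact, so the continuous dependence in
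(a) follows. Uniqueness in (a) is Lemma \ref{energy}.

If $\nu=0$, then $\eta$ is a geodesic by Lemma \ref{geo}. By Lemmas
\ref{energy}--\ref{geo}, any geodesic with the same initial data has the
same Eulerian velocity $u$. As $u$ is a $C^1$ vector field, it has only one
flow. This proves (c) and completes the proof of Theorem \ref{main}.
\qed

\begin{rem}
The smoothness of the geodesic spray, which is the main step in the earlier
proofs, now comes as a consequence. Let $\kappa=0$. Steps 1 and 2 apply to
the initial value $(\xi_0,A_{\xi_0}v_0)$ whenever $\xi_0\in\U$ and
$(\xi_0,v_0)$ represents a point of $T\D^s_{\mu,D}$. Since $K_\xi\,dq=0$ for
all $\xi$ and $q$, differentiating \eqref{ode} and using \eqref{weber} gives
$$\ddot\xi=(DK_\xi\cdot\dot\xi)\,A_\xi\dot\xi .$$
The right side is smooth, and right translation carries the conclusion from
a neighborhood of $e$ to the whole group.
\end{rem}

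\end{document}
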